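\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spl}{Spl}

\begin{document}

\title[Stable sheaves on K\"ahler K3 surfaces]
{Stable sheaves on K\"ahler K3 surfaces:\\ a short proof of the Perego--Toma theorem}
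\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Perego and Toma. On any K3 surface, consider a Mukai vector $v=(r,\xi,a)$ with $r\geq2$ prime to $\xi$ and $v^2\geq0$, and a generic K\"ahler class. Then the moduli space of slope-stable sheaves is a compact, connected, holomorphically symplectic deformation of a Hilbert scheme of points on a K3 surface, and its second cohomology is computed by $v^{\perp}$. Compactness and non-emptiness are proved along the way. The argument uses neither moduli of twisted sheaves nor the Donaldson--Uhlenbeck compactification.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a projective K3 surface the moduli spaces of stable sheaves are well understood. Mukai \cite{M1} proved that they are smooth and symplectic. For a primitive Mukai vector and a generic polarization, the work of Mukai, O'Grady, Huybrechts and Yoshioka shows that they are deformations of Hilbert schemes of points, and describes their second cohomology (see \cite{M2}, \cite{OG}, \cite{Y1}).

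Slope stability makes sense for any K\"ahler class $\omega$ on any K3 surface $S$. Let $M_v(S,\omega)$ denote the moduli space of $\mu_\omega$-stable torsion-free sheaves with Mukai vector $v$. The purpose of this paper is to give a new proof of the following result of Perego and Toma \cite[Theorem 1.1]{PT}. Genericity is recalled in subsection \ref{ss:generic}.

\begin{thm}\label{thm:main}
Let $S$ be a K3 surface and $v=(r,\xi,a)\in H^*(S,\Z)$, with $\xi\in NS(S)$, $r\geq 2$ prime to $\xi$, and $v^2\geq0$. Let $\omega$ be a $v$-generic K\"ahler class, and put $M:=M_v(S,\omega)$.
\begin{enumerate}
\item $M$ is a non-empty, compact, connected, holomorphically symplectic manifold of dimension $v^2+2$. It is deformation equivalent to a Hilbert scheme of points on a projective K3 surface.
\item The group $H^2(M,\Z)$ carries a non-degenerate quadratic form for which it is isometric to $v^\perp$ if $v^2>0$, and to $v^\perp/\Z v$ if $v^2=0$.
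\end{enumerate}
\end{thm}

As in \cite{PT}, the quadratic form is given by Beauville's formula and the isometry is Mukai's homomorphism; see Proposition \ref{prop:h2}.

The proof in \cite{PT} carries $M$ along the twistor line of $(S,\omega)$. As $\xi$ need not remain of type $(1,1)$ there, it has to develop stability, chambers and relative moduli spaces for twisted sheaves. Each fibre is shown to be compact by extending to twisted sheaves the comparison with the Donaldson--Uhlenbeck space made in \cite{To2}, and connected by a Chern class computation. The conclusion comes from the twisted version of the projective theorem, and non-emptiness is quoted from earlier work.

We compare $M$ with untwisted moduli spaces on projective surfaces, in two ways.

First, we deform $S$ slightly, keeping $\xi$ of type $(1,1)$. Projective surfaces are dense in this family, and their moduli spaces are connected. A non-empty compact open subset of $M$ spreads to the nearby moduli spaces, so it must fill them. Thus the whole theorem follows once $M$ is known to have such a subset. This is the content of section \ref{sec:def}.

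Second, we replace $\xi$ by a class of positive square which is congruent to it modulo $r$. One hyperk\"ahler rotation makes the new class algebraic, hence the new surface projective, and it does not change the topological space of stable vector bundles. So this space can be compactified to a connected manifold by adding a connected analytic subset, and it has at most one end. In $M$, the sheaves which are not locally free form a compact set, by induction on $v^2$. Either this set is open, or it closes up the only end and $M$ is compact. This is done in section \ref{sec:compact}.

Besides textbook facts on K3 surfaces (including Yau's theorem; see \cite{H}) and on coherent sheaves, we use three classical results, stated in subsection \ref{ss:classical}: the case of an ample polarization, the existence of moduli spaces of simple sheaves, and the Kobayashi--Hitchin correspondence for vector bundles. No result of \cite{PT} or \cite{To2} is used.

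Several ideas are borrowed. Deforming the surface together with the determinant is standard in the projective case (see \cite{OG} and \cite[Section 6.2]{HL}). Hyperk\"ahler rotation of bundles appears in \cite{Ito} and \cite{V}, and was used in \cite{To1} and \cite{KY} to produce bundles on non-algebraic surfaces from algebraic ones. Closing up the ends of an instanton moduli space with non-locally free sheaves is the idea of \cite{To2}. Corollary \ref{cor:proj} follows \cite[Section 3]{PT}. Openness of stability is known in much greater generality \cite{To3}; we include a direct proof by the maximum principle. What we add is the way the two comparisons are combined, and in particular the count of ends on a projective model.

Let us also mention two recent preprints, on which we do not rely. Zhou \cite{Z} constructs flat limits of stable bundles on K\"ahler surfaces by bubbling analysis and $L^2$-estimates. Liu and Shen \cite{LS}, taking Theorem \ref{thm:main} as an input, show that $M$ is K\"ahler, as conjectured in \cite{Per}.

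\section{Stable sheaves on K3 surfaces}

The Mukai vector of a coherent sheaf $E$ on a K3 surface $S$ is $v(E):=\ch(E)\sqrt{\td(S)}$. For $v=(r,\xi,a)$ we put $v^\vee:=(r,-\xi,a)$. The Mukai pairing is $(v,w):=-\int_S v^\vee w$, so that $v^2=\xi^2-2ra$. We use the same letter for a K\"ahler form and for its class. In a family over a ball we identify the cohomology groups of all the fibres.

\subsection{Stability and genericity}\label{ss:generic}

The slope of a sheaf of positive rank is $\mu_\omega(E):=c_1(E)\cdot\omega/\rk(E)$. A torsion-free sheaf $E$ is \emph{$\mu_\omega$-stable}, or just \emph{stable}, if $\mu_\omega(F)<\mu_\omega(E)$ whenever $F\subset E$ and $0<\rk(F)<\rk(E)$. This holds for $E$ if and only if it holds for the vector bundle $E^{\vee\vee}$. A non-zero map between stable sheaves with the same Mukai vector is an isomorphism. In particular a stable sheaf $E$ is simple, and Riemann--Roch and Serre duality give
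\begin{equation}\label{eq:mukai}
v(E)^2+2=\dim\Ext^1(E,E)\geq0.
\end{equation}

\begin{defn}
Let $v=(r,\xi,a)$ with $\xi\in NS(S)$. A K\"ahler class $\omega$ is \emph{$v$-generic} if $D\cdot\omega\neq0$ for all $D\in NS(S)$ such that
\begin{equation}\label{eq:wall}
-\tfrac{r^2}{4}(v^2+2r^2)\leq D^2<0.
\end{equation}
If moreover $r\geq2$ and no prime divides both $r$ and $\xi$, we call the triple $(S,v,\omega)$ \emph{admissible}. No condition is put on the sign of $v^2$.
\end{defn}

This is the genericity of \cite{PT} and, for ample classes, of \cite[Section 4.C]{HL}. A \emph{chamber} is a connected component of the set of $v$-generic real ample classes.

Let $P=P(S,\omega)\subset H^2(S,\R)$ be spanned by $\omega$ and by the real and imaginary parts of a non-zero holomorphic $2$-form. The intersection form is positive definite on $P$ and negative definite on $P^\perp$. Writing $x_P$ for the orthogonal projection of $x$ to $P$, we get a Euclidean norm $\|x\|_P^2:=2x_P^2-x^2$, which depends continuously on $P$.

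\begin{oss}\label{oss:generic}
The class $\omega$ is $v$-generic if and only if $P^\perp$ contains no integral class $D$ satisfying (\ref{eq:wall}). This condition depends only on $P$, $r$ and $v^2$, and it persists when $v^2$ decreases. It is open in $P$: on $P^\perp$ we have $\|D\|_P^2=-D^2$, so locally in $P$ only finitely many $D$ have to be avoided.
\end{oss}

\subsection{Three classical theorems}\label{ss:classical}

For the first statement see \cite[Theorem 8.1]{Y1} (also \cite{Y2}) and \cite{OG}, together with \cite{M2} for $v^2\leq0$ and \cite[Section 4.C]{HL} for the chambers.

\begin{thm}\label{thm:ample}
Let $(S,v,H)$ be admissible, with $H$ a rational ample class and $v^2\geq-2$. Then $M_v(S,H)$ is a non-empty connected projective manifold, and the sheaves it parametrizes depend only on the chamber of $H$.

If $v^2\geq0$, it is an irreducible symplectic manifold, deformation equivalent to the Hilbert scheme of $v^2/2+1$ points on $S$. Moreover, let $\mathcal F$ be a quasi-universal family of similitude $\rho$ on $M_v(S,H)\times S$, and let $\pr$ be the first projection. Then Mukai's homomorphism
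\begin{equation}\label{eq:lambda}
x\longmapsto\tfrac1\rho\big[\pr_*\big(x^\vee\sqrt{\td(S)}\,\ch(\mathcal F)\big)\big]_{H^2}
\end{equation}
induces an isometry from $v^\perp$ (from $v^\perp/\Z v$ if $v^2=0$) onto the lattice $H^2(M_v(S,H),\Z)$ with its Beauville form.
\end{thm}

The second is due to Kosarew and Okonek \cite[(6.4), (6.6)]{KO}. Its last assertion expresses the semicontinuity of $\Hom$.

\begin{thm}\label{thm:spl}
Let $\cS\to B$ be a smooth proper family of complex manifolds. The sheafified functor of flat families of simple sheaves on its fibres is represented by a possibly non-Hausdorff complex space $\Spl(\cS/B)$ over $B$. If two points $[E]$, $[F]$ have no disjoint neighbourhoods, then they lie over the same point of $B$ and $\Hom(E,F)\neq0$.
\end{thm}

Thus universal sheaves exist locally on $\Spl(\cS/B)$. Two of them are isomorphic locally on $\Spl(\cS/B)$, by an isomorphism which is unique up to an invertible function. We regard $M_v(S,\omega)$ as a subset of $\Spl(S)$; it is open by Proposition \ref{prop:relative} below. We write
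$$M_v(S,\omega)=M^{lf}_v(S,\omega)\sqcup Z_v(S,\omega),$$
where $M_v^{lf}$ parametrizes the locally free sheaves. Its complement $Z_v$ is a closed analytic subset.

The third is the Kobayashi--Hitchin correspondence. For $r\geq2$ there is a $C^\infty$ Hermitian vector bundle $V$ on $S$ with Mukai vector $v$, unique up to isomorphism. Let $g$ be a Riemannian metric on $S$ and $b$ a unitary connection on $\det V$. Consider the irreducible unitary connections on $V$ which induce $b$ and whose trace-free curvature is anti-self-dual. We denote by $\mathcal A_g(V,b)$ the space of these, modulo unitary automorphisms of determinant one. Its definition involves the orientation of $S$, but not the complex structure.

\begin{thm}\label{thm:KH}
If $g$ is a K\"ahler metric with class $\omega$ and the curvature of $b$ is of type $(1,1)$, then $\nabla\mapsto(V,\nabla^{0,1})$ is a homeomorphism from $\mathcal A_g(V,b)$ onto $M_v^{lf}(S,\omega)$.
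\end{thm}

See \cite{D}, \cite{UY} for the bijection, and \cite{FS}, \cite{Mi}, \cite[Chapter 4]{LT} for the comparison of the moduli spaces.

\section{Moduli spaces along small deformations}\label{sec:def}

In this section we construct the relative moduli space of stable sheaves. We then show that it is proper as soon as its central fibre has a compact component.

\subsection{The relative moduli space}

We need smoothness and openness. The first is the argument of Mukai \cite{M1} and Artamkin \cite{Ar}, which we recall to make clear that it does not require projectivity.

\begin{lem}\label{lem:smooth}
Let $\cS\to B$ be a family of K3 surfaces over a manifold, $\cL$ a line bundle on $\cS$, and $E$ a stable sheaf on a fibre $S_t$ with $\det E\simeq\cL|_{S_t}$. Then $\Spl(\cS/B)\to B$ is smooth at $[E]$, of relative dimension $v(E)^2+2$.
\end{lem}

\begin{proof}
Let $R'\to R$ be a surjection of Artinian local $\cO_{B,t}$-algebras with kernel $\C$. We have to lift to $R'$ a given flat deformation $E_R$ of $E$. As $H^1(\cO_{S_t})=0$, we may fix an isomorphism $\det E_R\simeq\cL_R$.

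Cover $S_t$ by small Stein open sets $U_i$, so that each of the finitely many points where $E$ is not locally free lies in only one of them. On $U_i$ the sheaf $E_R$ has a two-term free resolution. Lifting its matrix gives a flat lift $E_i$, and we lift the fixed isomorphism to $\det E_i\simeq\cL_{R'}|_{U_i}$. For $i\neq j$ the sheaves $E_i$, $E_j$ are locally free on $U_i\cap U_j$, so the identity of $E_R$ lifts to an isomorphism between them. After multiplication by an $r$-th root of a function, where $r=\rk(E)$, this isomorphism respects the identifications of the determinants with $\cL_{R'}$.

The failure of the cocycle condition is then a $2$-cocycle with values in the sheaf $\mathcal End_0(E^{\vee\vee})$ of trace-free endomorphisms. Since $E^{\vee\vee}$ is simple, Serre duality gives $H^2(\mathcal End_0(E^{\vee\vee}))=0$. So the isomorphisms can be corrected, and the $E_i$ glue. The dimension is given by (\ref{eq:mukai}).
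\end{proof}

\begin{lem}\label{lem:open}
Let $\cS\to T$ be a family of K3 surfaces over a ball, and $\cE$ a $T$-flat coherent sheaf on $\cS$. Let $t_i\to0$ in $T$, and write $S_i$, $E_i$ for the fibres over $t_i$. Let $\omega_i$ be K\"ahler forms on $S_i$ converging to a K\"ahler form $\omega_0$ on $S_0$. If $E_0$ is $\mu_{\omega_0}$-stable, then $E_i$ is $\mu_{\omega_i}$-stable for $i\gg0$.
\end{lem}

\begin{proof}
Write $v(E_i)=(r,\xi,a)$. Torsion-freeness is open in flat families. Arguing by contradiction, we may thus assume that all the $E_i$ are torsion-free and not stable. Refining the Harder--Narasimhan filtration \cite[V.7]{Ko}, we filter $E_i$ with at least two stable factors, of non-increasing slopes. The last factor is a quotient $Q_i$ of $E_i$ with $\mu_{\omega_i}(Q_i)\leq\mu_{\omega_i}(E_i)$. Passing to a subsequence, its rank $k$ is constant, with $0<k<r$. We get non-zero maps
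$$\phi_i:\textstyle\bigwedge^kE_i\longrightarrow N_i:=\det Q_i .$$

Choose finitely many open sets $U'_\alpha\Subset U_\alpha\Subset\cS$ such that the $U'_\alpha$ cover $S_0$, hence $S_i$ for $i\gg0$, and such that $\bigwedge^k\cE$ is generated near $\overline U_\alpha$ by finitely many sections $e_{\alpha j}$. Given a Hermitian metric on $N_i$, define on $\overline U_\alpha\cap S_i$ the function
$$u_\alpha:=\log\textstyle\sum_j|\phi_i(e_{\alpha j})|^2 .$$
Locally each system of generators is a combination of any other one. By compactness there is a constant $C\geq0$, independent of $i$, of $\phi_i$ and of the metric, such that
\begin{equation}\label{eq:compare}
u_\alpha\leq u_\beta+C\quad\text{on }\overline U_\alpha\cap\overline U_\beta\cap S_i .
\end{equation}

\textit{Step 1: the slopes of the $Q_i$ are bounded below.} Fix smooth functions $\chi_\alpha$ with compact support in $U_\alpha$, equal to $C+1$ on $U'_\alpha$. Give $N_i$ a metric whose Chern form $\theta_i$ is harmonic, so that $\theta_i\wedge\omega_i=c_i\,\omega_i\wedge\omega_i$ for a constant $c_i$. Choose $\alpha$ and $x\in\overline U_\alpha\cap S_i$ which maximize $u_\alpha(x)+\chi_\alpha(x)$. Since $x$ lies in some $U'_\beta$, inequality (\ref{eq:compare}) forces $\chi_\alpha(x)\neq0$, hence $x\in U_\alpha$. Put $dd^c:=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ on $S_i$. The logarithm of a sum of squared moduli of holomorphic functions is plurisubharmonic, so at $x$ we have
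$$0\geq dd^c(u_\alpha+\chi_\alpha)\geq-\theta_i+dd^c\chi_\alpha\geq-\theta_i-C'\omega_i,$$
with $C'$ independent of $i$. Hence $c_i\geq-C'$, and $c_1(Q_i)\cdot\omega_i=c_i\,\omega_i^2$ is bounded below.

\textit{Step 2: the classes $c_1(Q_i)$ lie in a finite set.} Let $(r_j,\xi_j,a_j)$ be the Mukai vectors of the stable factors of $E_i$. By Step 1 the numbers $\xi_j\cdot\omega_i$ are bounded below, uniformly in $i$. Their sum is $\xi\cdot\omega_i$, so they are bounded. By (\ref{eq:mukai}) we have $\xi_j^2/r_j\geq2a_j-2$. Hence, for $P_i:=P(S_i,\omega_i)$, the sum
$$\sum_j\frac{\|\xi_j\|^2_{P_i}}{r_j}\leq\sum_j\frac{2(\xi_j\cdot\omega_i)^2}{r_j\,\omega_i^2}-2a+2r$$
is bounded. As $P_i\to P(S_0,\omega_0)$, the claim follows.

\textit{Step 3: passage to the limit.} We may now assume that $c_1(Q_i)=\zeta$ is constant, so that $\zeta\cdot\omega_0/k\leq\mu_{\omega_0}(E_0)$. The locus in $T$ where $\zeta$ is of type $(1,1)$ is analytic, and contains the $t_i$ and $0$. Over a neighbourhood of $0$ in this locus, $\zeta$ is the class of a line bundle on $\cS$. It restricts to $N_i$ on $S_i$, and to some $N_0$ on $S_0$. Fix a Hermitian metric on it, and rescale $\phi_i$ so that
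$$\max_\alpha\ \max_{\overline{U'_\alpha}\cap S_i}u_\alpha=0 .$$
By (\ref{eq:compare}) we have $u_\alpha\leq C$ on $U_\alpha\cap S_i$. By Montel's theorem, along a subsequence the $\phi_i(e_{\alpha j})$ converge locally uniformly to sections of $N_0$ on $U_\alpha\cap S_0$. These are not all zero, by the normalization. Every local relation among the $e_{\alpha j}|_{S_0}$ lifts to a relation in $\bigwedge^k\cE$, so it is satisfied by the limits. They therefore define a non-zero map $\phi_0:\bigwedge^kE_0\to N_0$.

Where $E_0$ is locally free, the Pl\"ucker equations pass to the limit and $\phi_0$ is decomposable. So the image $Q$ of the contraction $E_0\to\mathcal Hom(\bigwedge^{k-1}E_0,N_0)$ is torsion-free of rank $k$, and $\phi_0$ induces a non-zero map $\det Q\to N_0$. Then $\mu_{\omega_0}(Q)\leq\zeta\cdot\omega_0/k\leq\mu_{\omega_0}(E_0)$, which contradicts the stability of $E_0$.
\end{proof}

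\begin{prop}\label{prop:relative}
Let $\cS\to B$ be a family of K3 surfaces over a ball (possibly a point), with a continuous family of K\"ahler forms $\omega_t$. Let $v=(r,\xi,a)$, where $r>0$ and $\xi$ is the class of a line bundle on $\cS$. Then
$$\cM:=\bigcup_{t\in B}M_v(S_t,\omega_t)$$
is open in $\Spl(\cS/B)$. It is a Hausdorff complex manifold, and the projection $p:\cM\to B$ is a submersion of relative dimension $v^2+2$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:smooth}, and then Lemma \ref{lem:open} to a local universal sheaf. The Hausdorff property follows from Theorem \ref{thm:spl}, as there are no non-zero maps between non-isomorphic stable sheaves with Mukai vector $v$.
\end{proof}

\subsection{K\"ahler classes on projective surfaces}

Lemma \ref{lem:open} also lets us apply Theorem \ref{thm:ample} to polarizations which are not ample.

\begin{cor}\label{cor:proj}
Let $(S,v,\omega)$ be admissible, with $S$ projective and $v^2\geq-2$. Then $M_v(S,\omega)=M_v(S,H)$ for a $v$-generic rational ample class $H$.
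\end{cor}

\begin{proof}
The orthogonal projection $H^{1,1}(S,\R)\to NS(S)\otimes\R$ is open and preserves degrees of line bundles. It thus sends the K\"ahler cone into the interior of the nef cone, and it affects neither stability nor genericity. So we may assume that $\omega$ lies in a chamber of the ample cone. All the rational classes $H$ in this chamber have the same stable sheaves with Mukai vector $v$. These are $\mu_\omega$-stable, because $\omega$ is a convex combination of such classes. Conversely, by Lemma \ref{lem:open} with $T$ a point, a $\mu_\omega$-stable sheaf is $\mu_H$-stable for $H$ close to $\omega$.
\end{proof}

\subsection{A criterion for properness}\label{ss:family}

Let $(S,v,\omega)$ be admissible; note that $\xi\neq0$. In the Kuranishi space of $S$, the class $\xi$ remains of type $(1,1)$ along a smooth hypersurface. Let $\cS\to B$ be the family over a small ball around $0$ in this hypersurface. It carries a line bundle with class $\xi$.

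By the local Torelli theorem, $B$ is an open subset of the space of oriented positive planes in $\xi^\perp\subset H^2(S,\R)$. Rational planes are dense in this space. The orthogonal complement in $H^2(S,\R)$ of such a plane contains an integral class of positive square, so the corresponding surface is projective. Hence \emph{the points $t$ for which $S_t$ is projective are dense in $B$}.

By the Kodaira--Spencer stability theorem, $\omega$ extends to a continuous family of K\"ahler forms $\omega_t$. After shrinking $B$, all the triples $(S_t,v,\omega_t)$ are admissible by Remark \ref{oss:generic}. Let $p:\cM\to B$ be given by Proposition \ref{prop:relative}.

\begin{prop}\label{prop:proper}
Suppose that $\cM_0=M_v(S,\omega)$ has a non-empty compact open subset $K$. Then, after shrinking $B$, the submersion $p$ is proper and surjective. In particular $M_v(S,\omega)$ is compact.
\end{prop}

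\begin{proof}
As $\cM$ is locally compact and Hausdorff, $K$ has an open neighbourhood $W\Subset\cM$ with $\overline W\cap\cM_0=K$. The compact set $p(\partial W)$ does not contain $0$. Shrink $B$ to a ball which avoids it, and restrict $\cM$ and $W$ accordingly. Now $W$ is open and closed in $\cM$. The map $p|_W$ is proper and open, hence surjective.

If $S_t$ is projective, then $\cM_t$ is connected by Corollary \ref{cor:proj} and Theorem \ref{thm:ample}. As it meets $W$, it is contained in $W$. So the open set $p(\cM\setminus W)$ avoids a dense subset of $B$. It is therefore empty, and $\cM=W$.
\end{proof}

\section{Compactness of the moduli spaces}\label{sec:compact}

In this section we describe the two pieces $M_v^{lf}$ and $Z_v$, and deduce that $M_v(S,\omega)$ is non-empty and compact. This gives part (1) of Theorem \ref{thm:main}.

\subsection{Locally free sheaves}

\begin{lem}\label{lem:rotation}
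Let $(S,v,\omega)$ be admissible. There is an admissible triple $(S',v',\omega')$ such that $S'$ is projective, $v'$ has the same rank and the same square as $v$, and $M_v^{lf}(S,\omega)$ is homeomorphic to $M_{v'}^{lf}(S',\omega')$.
\end{lem}

\begin{proof}
Choose $\eta\in H^2(S,\Z)$ such that $\xi':=\xi+r\eta$ has positive square; a large multiple of any class of positive square will do. Put $v':=v\cdot e^\eta=(r,\xi',a')$. Then $v'^2=v^2$, and $r$ is prime to $\xi'$.

Let $g$ be the Ricci-flat K\"ahler metric with class $\omega$, and $P:=P(S,\omega)$. As $g$ is hyperk\"ahler, each ray in $P$ contains the K\"ahler class $\omega'$ of $g$ for a complex structure $S'$ on the same oriented manifold. This $S'$ is a K3 surface, and $P(S',\omega')=P$. Since $\xi'^2>0$, the projection $\xi'_P$ is non-zero, and we take the ray through it. Then $\xi'$ is orthogonal to $P\cap\omega'^\perp$, hence to the holomorphic $2$-form of $S'$. So $\xi'\in NS(S')$, and $S'$ is projective because $\xi'^2>0$. The triple $(S',v',\omega')$ is admissible by Remark \ref{oss:generic}.

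Let $V$ be a Hermitian bundle with Mukai vector $v$, and $\Lambda$ a $C^\infty$ Hermitian line bundle with class $\eta$. Then $V':=V\otimes\Lambda$ has Mukai vector $v'$. Choose unitary connections $b$ on $\det V$ and $b'$ on $\det V'=\det V\otimes\Lambda^{r}$, with curvatures of type $(1,1)$ on $S$ and on $S'$ respectively. There is a unitary connection $c$ on $\Lambda$ with $b'=b\otimes c^{\otimes r}$. Tensoring with $c$ changes neither irreducibility nor the trace-free curvature, so it identifies $\mathcal A_g(V,b)$ with $\mathcal A_g(V',b')$. We conclude by Theorem \ref{thm:KH}.
\end{proof}

\subsection{Non-locally free sheaves}

For $v=(r,\xi,a)$ we put $v_+:=(r,\xi,a+1)$, so that $v_+^2=v^2-2r$. If $(S,v,\omega)$ is admissible, then so is $(S,v_+,\omega)$, by Remark \ref{oss:generic}.

\begin{lem}\label{lem:boundary}
The set $Z_v(S,\omega)$ is empty if and only if $M_{v_+}(S,\omega)$ is empty. If $M_{v_+}(S,\omega)$ is compact (resp. connected), then so is $Z_v(S,\omega)$.
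\end{lem}

\begin{proof}
Let $\mathcal G$ run through local universal sheaves for $M_{v_+}(S,\omega)$. The spaces $\mathbb P(\mathcal G)$ of one-dimensional quotients glue to a complex space $\mathbb P$. It parametrizes the surjections $G\to\C_x$ up to scalars, with $G\in M_{v_+}(S,\omega)$ and $x\in S$. The map $\mathbb P\to M_{v_+}(S,\omega)\times S$ is proper, and its fibres are non-empty projective spaces. So it is enough to find a continuous surjection $\mathbb P\to Z_v(S,\omega)$.

The kernel of $G\to\C_x$ is stable, has Mukai vector $v$, and is not locally free. Over $\mathbb P(\mathcal G)$ these kernels form a flat family, being the kernel of a surjection between flat families. This defines a continuous map $\mathbb P\to Z_v(S,\omega)$. Given $E\in Z_v(S,\omega)$, choose a subsheaf $\C_x$ of the non-zero finite length sheaf $E^{\vee\vee}/E$. Its preimage $G\subset E^{\vee\vee}$ is stable with Mukai vector $v_+$, and $E=\ker(G\to\C_x)$. Hence the map is surjective.
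\end{proof}

\subsection{Conclusion}

\begin{prop}\label{prop:compact}
If $(S,v,\omega)$ is admissible and $v^2\geq-2$, then $M_v(S,\omega)$ is non-empty and compact.
\end{prop}

\begin{proof}
We use induction on $v^2$. Take $(S',v',\omega')$ as in Lemma \ref{lem:rotation}. Write $M$, $M'$ for the two moduli spaces and $Z$, $Z'$ for their non-locally free loci, and identify the topological spaces
$$Y:=M\setminus Z=M'\setminus Z'.$$
By Corollary \ref{cor:proj} and Theorem \ref{thm:ample}, $M'$ is a non-empty compact connected manifold.

If $v^2-2r<-2$, then $Z$ and $Z'$ are empty by (\ref{eq:mukai}) and Lemma \ref{lem:boundary}. So $M$ is homeomorphic to $M'$, and we are done.

Let now $v^2-2r\geq-2$. By induction $M_{v_+}(S,\omega)$ is non-empty and compact, and by the projective case $M_{v'_+}(S',\omega')$ is non-empty and connected. By Lemma \ref{lem:boundary}, $Z$ is non-empty and compact, and $Z'$ is non-empty and connected. If $Z$ is open in $M$, then $M$ is compact by Proposition \ref{prop:proper}.

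Otherwise there is a sequence $y_k\in Y$ converging in $M$ to a point of $Z$. It has no cluster point in $Y$, so we may assume that in $M'$ it converges to a point of $Z'$. Let $W\Subset M$ be an open neighbourhood of $Z$. Its boundary $\partial W$ is a compact subset of $Y$. Let $U$ be the connected component of $M'\setminus\partial W$ which contains $Z'$. Removing a proper analytic subset does not disconnect a complex manifold, so $U\setminus Z'$ is a connected subset of $Y$. It avoids $\partial W$, and it meets $W$ because both contain $y_k$ for $k\gg0$. Hence $U\setminus Z'\subset W$. It follows that
$$M=\overline W\cup(Y\setminus U).$$
As $Y\setminus U=M'\setminus U$ is compact, so is $M$.
\end{proof}

\begin{proof}[Proof of part (1) of Theorem \ref{thm:main}]
By Proposition \ref{prop:compact} we may apply Proposition \ref{prop:proper} with $K=M$. So $M$ is the central fibre of a proper surjective submersion $p:\cM\to B$ over a ball, of relative dimension $v^2+2$. When $S_t$ is projective, $\cM_t$ is connected and deformation equivalent to a Hilbert scheme of points on $S_t$, by Corollary \ref{cor:proj} and Theorem \ref{thm:ample}. The same then holds for $M$.

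Fix a nowhere vanishing relative holomorphic $2$-form on $\cS\to B$. It trivializes the spaces $H^2(S_t,\cO)$, and Mukai's pairing \cite{M1}
$$\Ext^1(E,E)\times\Ext^1(E,E)\longrightarrow H^2(S_t,\cO)\simeq\C,\qquad(e,f)\mapsto\operatorname{tr}(e\circ f),$$
defines a relative holomorphic $2$-form $(\sigma_t)_{t\in B}$ on $\cM$. Each $\sigma_t$ is non-degenerate by Serre duality. It is closed when $\cM_t$ is projective, hence for all $t$ by density. So $\sigma_0$ is a holomorphic symplectic form on $M$.
\end{proof}

\section{The second cohomology lattice}

We keep the family $p:\cM\to B$ and put $2n:=v^2+2$. By Ehresmann's theorem $H^2(M,\Z)=H^2(\cM_t,\Z)$ for all $t$. Taking $S_t$ projective, part (2) of Theorem \ref{thm:main} follows at once from Corollary \ref{cor:proj} and Theorem \ref{thm:ample}. We end by checking that the form and the isometry so obtained are the natural ones.

Beauville's formula \cite{B} attaches to a symplectic form $\sigma$ the quadratic form
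$$q_\sigma(\alpha):=\frac n2\int\alpha^2(\sigma\bar\sigma)^{n-1}\int(\sigma\bar\sigma)^n+(1-n)\int\alpha\,\sigma^n\bar\sigma^{n-1}\int\alpha\,\sigma^{n-1}\bar\sigma^n .$$

To define Mukai's homomorphism on all the fibres we use Markman's class $\kappa$ \cite[Section 2.2]{Mar}. If $\cE$ is a local universal sheaf, scalars act trivially on $\cE^{\otimes r}\otimes(\det\cE)^{-1}$, where the tensor power is derived. These objects thus define a global $K$-theory class on $\cM\times_B\cS$. Let $\kappa$ be the $r$-th root, with constant term $r$, of its Chern character, and let $\kappa_t$ be the restriction of $\kappa$ to $\cM_t\times S_t$. For $x\in v^\perp$ we put
$$\lambda_t(x):=\big[\pr_*\big(x^\vee\sqrt{\td(S_t)}\,e^{\xi/r}\kappa_t\big)\big]_{H^2}\in H^2(\cM_t,\Q).$$

This agrees with (\ref{eq:lambda}) for any quasi-universal family $\mathcal F$ on $\cM_t\times S_t$. Indeed, locally on $\cM_t$, the sheaf $\mathcal F$ differs from $\cE$ by a vector bundle pulled back from $\cM_t$, and $\det\cE$ differs from the line bundle of class $\xi$ by a line bundle pulled back from $\cM_t$. Comparing $r$-th powers, we get $\ch(\mathcal F)/\rho=e^{\xi/r}\kappa_t\cdot\pr^*(1+\gamma_1+\cdots)$ with $\gamma_j\in H^{2j}(\cM_t,\Q)$. The last factor contributes $-(x,v)\gamma_1=0$.

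\begin{prop}\label{prop:h2}
Under the hypotheses of Theorem \ref{thm:main}, a positive multiple $q$ of $q_{\sigma_0}$ is an integral non-degenerate quadratic form on $H^2(M,\Z)$, and $\lambda_0$ induces an isometry from $v^\perp$ (from $v^\perp/\Z v$ if $v^2=0$) onto $(H^2(M,\Z),q)$.
\end{prop}

\begin{proof}
As $\kappa$ is defined on the whole family, $\lambda_t$ does not depend on $t$. Taking $S_t$ projective, we see that $\lambda_0$ induces an isomorphism from $v^\perp$ (resp. $v^\perp/\Z v$) onto $H^2(M,\Z)$. Let $q$ be the image of the Mukai form; it is integral and non-degenerate. By Theorem \ref{thm:ample}, $q_{\sigma_t}$ is a positive multiple of $q$ whenever $S_t$ is projective. By density and continuity, $q_{\sigma_0}=cq$ for some $c\geq0$. Finally $c\neq0$, since $q_{\sigma_0}(\sigma_0+\bar\sigma_0)=\big(\int(\sigma_0\bar\sigma_0)^n\big)^2\neq0$.
\end{proof}

\end{document}
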